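\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Choptuik Scaling and Quadrupole Modes of Gravitating Scalars at Large $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discretely self-similar collapse of a massless scalar field in many dimensions. At $D=\infty$ the field equations are invariant under translations of $r^2$, and this symmetry gives every regular echoing solution a growing mode with exponent exactly $2$. We show that the large $D$ limit is a regular perturbation in a space of holomorphic functions. Provided the critical solution has a limit in that space, which we assume and do not prove, its Choptuik exponent $\gamma$ tends to $1/2$. If the limit is nondegenerate, the $1/D$ expansions of the solution, the echoing period and $\gamma$ converge. We then drop spherical symmetry. At $D=\infty$ all modes with $\ell\ge2$ decay except two marginal quadrupoles. At large finite $D$ one of these has exponent $2-1/\gamma+O(D^{-2})$.
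\end{abstract}

\section{Introduction}

Taking the number of dimensions to be large supplies general relativity with an expansion parameter \cite{EST,EH}. This has made many problems in black hole physics tractable by hand. Critical collapse is a natural further target, since it produces universal numbers that are known almost entirely from numerical work. In this paper we use the expansion to derive the scaling exponent of a massless scalar field, and to study its critical solution beyond spherical symmetry.

We first recall the situation at finite $D$. At the threshold of black hole formation, a spherical scalar field approaches a discretely self-similar solution with echoing period $\Delta$ in a logarithmic time $\tau$ \cite{Choptuik}. This solution is regular at the centre and on the past light cone of its singularity \cite{Gundlach}. Its existence in $D=4$ has a computer-assisted proof \cite{RT}. Its perturbations behave as $e^{\lambda\tau}$ times periodic functions, and the single physical growing mode sets the radius of near-threshold black holes \cite{KHA,Gundlach},
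\begin{equation}
r_{\rm BH}\propto(p-p_*)^\gamma\;,\qquad \gamma=1/\lambda\;.
\end{equation}
Numerically, $\gamma\approx0.374$ in $D=4$ and $\gamma\approx0.413$ in $D=5$ \cite{EEGJ}. In $D=4$ the nonspherical modes were found to decay, the slowest being a polar quadrupole \cite{MGG}.

Emparan, Grumiller and Tanabe conjectured that $\gamma\to1/2$ as $D\to\infty$ \cite{EGT}, in line with the numerical trend \cite{SO,Bland}. Rozali and Way \cite{RW} derived large $D$ equations for the scalar field and read off an exponent $1/2$ from a divergence in a family of oscillating solutions. These solutions are not self-similar, and their relation to critical collapse was left open. Continuously self-similar scalar solutions were studied at large $D$ in \cite{CP0}.

Ecker, Ecker and Grumiller then constructed echoing solutions order by order in $1/D$, in terms of a free periodic function, and asked whether the series converges \cite{EEG1}. They have since computed the critical solution up to $D=200$, finding that the scalar field stays finite and that $\Delta\to1.6439$ \cite{EEG2}. They list $\gamma$ and the nonspherical problem as open. They also report an unverified computation by Moinvaziri suggesting $\gamma\to1/2$, which we know only through their account.

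The closest analytic result is due to Clark and Pimentel \cite{CP1,CP2}, for a perfect fluid. They showed that regularity at the sonic point becomes, at large $D$, the convergence of a power series about the centre. They also found an exact mode with exponent $2$ in the leading order equations. Their background is continuously self-similar, so the problem is one of ordinary differential equations. We use the same convergence criterion for the echoing scalar field. Our additions are a symmetry that produces the mode, control of the limit $D\to\infty$, and the nonspherical spectrum.

We do not construct the critical solution. Our statements about it rest on the following assumptions, whose terms are defined in section 2.
\begin{itemize}
\item[(A1)] \emph{A limit exists.} As $D\to\infty$, the period tends to some $\Delta_0\in(0,\infty)$ and the central profile tends to a nonconstant function. The rescaled fields are holomorphic and uniformly bounded on a fixed disc in the variable $\xi=r^2/[2(D-2)t^2]$. As usual, the scalar changes sign after half a period.
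\item[(A2)] \emph{The solution is critical.} For large finite $D$ it has exactly one growing spherical mode, counted with multiplicity, besides time translation.
\item[(A3)] \emph{The limit is nondegenerate.} Its exponent $\lambda=0$, which comes from shifting $\tau$, is simple.
\end{itemize}
The numerical results of \cite{EEG2} support (A1) inside the light cone, but do not directly test it on the whole disc. Assumption (A2) is the standard one, and is needed to define $\gamma$ as $1/\lambda$.

In section 2 we show that (A1) forces a mode with $\lambda\to2$, so that with (A2)
\begin{equation}\label{main1}
\lim_{D\to\infty}\gamma=\frac12\;.
\end{equation}
With (A3) as well, $\Delta$ and $\gamma$ are holomorphic functions of $1/D$ near $D=\infty$. In section 3 we show that (A1) also forces two polar modes with $\lambda\to2-\ell$ for each $\ell\geq2$. With (A2), the two with $\ell=2$ are the only modes with $\ell\ge2$ that fail to decay at $D=\infty$. With all three assumptions, one of the two families has exponents
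\begin{equation}\label{main2}
\lambda_\ell=2-\ell-(\ell-1)\Big(\frac1\gamma-2\Big)+O(D^{-2})
\end{equation}
at fixed $\ell$. Section 4 discusses the evidence for (A1) and what remains open.

\section{Spherical Collapse at Large $D$}

Throughout we set $n=D-2$ and
\begin{equation}
\epsilon=\frac1n\;,\qquad \rho=\frac{\epsilon r^2}{2}\;,\qquad \tau=-\ln(-t)\;,\qquad \xi=\frac{\rho}{t^2}\;,
\end{equation}
with the singularity at $t=r=0$. By scale invariance, holding $t$ and $\rho$ fixed is equivalent to the limit taken in \cite{RW}.

\subsection{Probe Scalar and the Light Cone}

A probe field in flat space shows what becomes of the regularity condition. Its equation is
\begin{equation}
\partial_t^2\varphi=(1+\epsilon)\partial_\rho\varphi+2\epsilon\rho\,\partial_\rho^2\varphi\;,
\end{equation}
and the ansatz $\varphi=e^{\lambda\tau}\sum_jc_j\xi^j$ gives
\begin{equation}
(j+1)(1+\epsilon+2\epsilon j)\,c_{j+1}=(\lambda+2j)(\lambda+2j+1)\,c_j\;.
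\end{equation}
The series terminates for $\lambda=0,-1,-2,\dots$, and these are the regular modes. Otherwise it is singular on the light cone $\xi=\epsilon/2$. At $\epsilon=0$ the light cone has shrunk to $\xi=0$, and the singular solutions have become divergent series. We therefore keep the correct spectrum by working with functions holomorphic on a disc in $\xi$ whose radius does not depend on $D$.

\subsection{Including Backreaction}

We take $R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi$ and write
\begin{equation}\label{metric}
\mathrm ds^2=a^2(-f^2\mathrm dt^2+\mathrm dr^2)+r^2\mathrm d\Omega_n\;,\qquad a^2=1+2\epsilon\rho\,q\;,
\end{equation}
where $t$ is proper time at the centre. The only residual gauge freedom is a constant shift of $t$. With $\Pi=f^{-1}\partial_t\varphi$ and $\Phi=\partial_\rho\varphi$, the exact equations of motion are
\begin{subequations}\label{exact}
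\begin{align}
\partial_t\Pi&=(1+\epsilon)f\Phi+2\epsilon\rho\,\partial_\rho(f\Phi)\;,\\
\partial_t\Phi&=\partial_\rho(f\Pi)\;,\\
\partial_tq&=2(1+2\epsilon\rho q)f\,\Pi\,\Phi\;,\qquad\quad f=\exp\Big[(1-\epsilon)\int_0^\rho q\,\mathrm d\rho\Big]\;,
\end{align}
\end{subequations}
together with the Hamiltonian constraint
\begin{equation}
\mathcal C\equiv(1-\epsilon)q+\partial_\rho\ln a^2-\Pi^2-2\epsilon\rho\,\Phi^2=0\;.
\end{equation}
Substitution shows that \eqref{exact} implies $\partial_t\mathcal C=0$.

Let a dot denote $(af)^{-1}\partial_t$. At $\epsilon=0$ we have $q=\Pi^2$, and the system reduces to that of Rozali and Way,
\begin{equation}\label{limit}
\partial_\rho\varphi=\ddot\varphi\;,\qquad \partial_\rho\ln f=\dot\varphi^2\;.
\end{equation}
As in the topology-changing geometries of \cite{ES}, the radial coordinate is the time of an autonomous parabolic flow. For any function $h$ we then have $\partial_\rho\dot h=(\partial_\rho h)^{\boldsymbol\cdot}-\Pi^2\dot h$, which gives
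\begin{equation}\label{ids}
\Phi=\dot\Pi\;,\qquad \partial_\rho\Pi=\ddot\Pi-\Pi^3\;,\qquad \partial_\rho\Phi=\ddot\Phi-4\Pi^2\Phi\;.
\end{equation}

We say that a quantity has \emph{weight} $w$ if it equals $e^{w\tau}$ times a function of $(\tau,\xi)$ that has period $\Delta=2\pi/\omega$ in $\tau$. We call that function its \emph{profile}. The derivative $\partial_t$ raises the weight by one and acts on profiles as $\cD+w$, where
\begin{equation}
\cD=\partial_\tau+2\xi\partial_\xi\;.
\end{equation}
The derivative $\partial_\rho$ raises the weight by two and acts as $\partial_\xi$. In a discretely self-similar solution, $y=(\Pi,\Phi,q)$ has weights $(1,2,2)$. In a mode with exponent $\lambda$, which is defined modulo $i\omega$, these weights are increased by $\lambda$.

The rescaled fields in (A1) are the profiles of $y$, and we write the disc as $|\xi|<R_0$. The central profile is $b(\tau)=-t\,\Pi(t,0)$. At $\epsilon=0$ it determines the whole Taylor series in $\xi$ through \eqref{limit} and \eqref{ids}. Convergence of that series is a nonlinear eigenvalue problem for $b$ and $\Delta_0$, in which $D$ no longer appears.

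Radial light rays obey $\mathrm d\rho/\mathrm dt=\pm f\sqrt{2\epsilon\rho}$, so the past light cone of the singularity lies at $\xi=O(\epsilon)$. For large $D$, solutions and modes that are holomorphic on a fixed disc are therefore regular in the usual sense.

\subsection{The Limit as a Regular Perturbation}\label{sec:regular}

Read as radial equations, \eqref{exact} are singularly perturbed, since $\epsilon$ multiplies a highest derivative. On periodic holomorphic profiles, however, $\cD$ controls $\partial_\xi$. To use this, we introduce weighted sums of coefficients similar to those of \cite{RT}. Fix $R<R_0$ and let $X^k$ be the Banach algebra of series
\begin{equation}
h=\sum_{j\geq0}\sum_{m\in\mathbb Z}h_{jm}\,\xi^je^{im\omega\tau}\;,\qquad \|h\|_k=\sum_{j,m}|h_{jm}|R^j(1+j+|m|)^k<\infty\;.
\end{equation}
Profiles with different periods are compared through their coefficients. Below, $k$ is taken as large as needed.

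The operator $\cD+w$ multiplies $h_{jm}$ by $im\omega+2j+w$. For $\re w>0$ it is thus an isomorphism $X^{k+1}\to X^k$. In particular,
\begin{equation}\label{inj}
\partial_th=0\quad\Longrightarrow\quad h=0\qquad\text{if $h$ has weight $w$ with }\re w>0\;.
\end{equation}
This remains true if the profile is a polynomial in $\tau$ with periodic coefficients. Since $\mathcal C$ has weight $2$, the constraint holds automatically for self-similar solutions of \eqref{exact}, and for their modes with $\re\lambda>-2$.

Next, $\partial_\xi:X^{k+1}\to X^k$ is bounded and the inclusion $X^{k+1}\subset X^k$ is compact. Hence a linear system is Fredholm of index zero whenever its highest order part is triangular, with powers of $\cD$ times invertible coefficients on the diagonal.

We will apply the analytic Fredholm theorem and the operator form of Rouch\'e's theorem \cite{GS}. They concern a holomorphic family $L(\lambda)$ of Fredholm operators that is invertible for some $\lambda$. Such a family fails to be invertible only at isolated points, each of finite algebraic multiplicity. The total multiplicity in a small disc around such a point is unchanged by holomorphic perturbations of small enough norm. If the point is simple, then it and its null vector depend holomorphically on parameters. In our setting the multiplicity of an exponent is the number of independent solutions whose profiles are polynomials in $\tau$ with periodic coefficients.

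Now assume (A1). The equations express $\partial_\tau y$ through $y$ and $\partial_\xi y$, so Cauchy's estimates bound all derivatives of the profiles uniformly on smaller discs. A subsequence therefore converges in every $X^k$ to a solution $y_0$ with $\epsilon=0$. Since $y_0$ is determined by the limit of $b$, the whole sequence converges.

Let $L_\epsilon(\lambda):(X^{k+1})^3\to(X^k)^3$ be the linearisation of \eqref{exact} on modes of exponent $\lambda$. It tends to $L_0(\lambda)$ in norm. In $L_0$ the only off-diagonal derivative is $f\partial_\xi\delta\Pi$ in the equation for $\delta\Phi$, so $L_0$ is Fredholm of index zero.

It is also invertible for large real $\lambda$. Indeed, for real $w\geq2$ the operators $(\cD+w)^{-1}$ and $(\cD+w)^{-1}\partial_\xi$ have norms at most $1/w$ and $1/(2R)$ on $X^0$. A null vector therefore obeys
\begin{equation}\label{large}
\|\delta\Pi\|_0+\|\delta q\|_0\le\frac C\lambda\|\delta y\|_0\;,\qquad \|\delta\Phi\|_0\le C\big(\|\delta\Pi\|_0+\|\delta q\|_0\big)\;,
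\end{equation}
with $C$ independent of $\lambda$, and vanishes when $\lambda$ is large.

We conclude that every exponent of $y_0$ with $\re\lambda>-2$ is a limit of exponents of regular modes at finite $D$, with the same total multiplicity.

\subsection{Radial Translations and Choptuik Scaling}

The coordinate $\rho$ appears explicitly in the local field equations only through the product $\epsilon\rho$. The limit \eqref{limit} therefore has the symmetry $\rho\to\rho+\text{const}$, which is absent at finite $D$.

This translation spoils the condition $f(t,0)=1$, which we restore by reparametrising time. The combined infinitesimal transformation is
\begin{equation}\label{mode}
\delta y=\partial_\rho y_0-\theta(t)\,\partial_ty_0\;,\qquad \theta(t)=\int_{-\infty}^t\Pi(t',0)^2\,\mathrm dt'\;.
\end{equation}
It solves the linearised equations, and it is holomorphic wherever $y_0$ is. Since $\theta$ has weight $1$, both terms raise the weight by two. So \eqref{mode} is a mode with exponent
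\begin{equation}
\lambda=2\;.
\end{equation}

We must check that it is not zero. At the centre, \eqref{ids} gives
\begin{equation}
\delta\Pi=\partial_t^2\Pi-\Pi^3-\theta\,\partial_t\Pi=\partial_t(\partial_t\Pi-\theta\,\Pi)\;.
\end{equation}
If this vanishes, then $\partial_t\Pi=\theta\Pi$ by \eqref{inj}. It follows that $\partial_t(\Pi^2-\theta^2)=0$, so $\theta^2=\Pi^2=\partial_t\theta$. The only solutions of weight $1$ are $\theta=0$ and $\theta=-1/t$. These are flat space, with $b=0$, and the homogeneous collapsing cosmology
\begin{equation}\label{frw}
\varphi=\mp\tfrac12\ln(t^2-2\rho)\;,\qquad b=\pm1\;.
\end{equation}
Every other holomorphic self-similar solution of \eqref{limit} has the exponent $2$. This statement uses none of (A1)--(A3).

Under (A1), section \ref{sec:regular} now provides regular modes at finite $D$ with $\lambda\to2$. They are physical, since the only gauge mode has $\lambda=1$. Under (A2) they must be the growing mode of the critical solution, which establishes \eqref{main1}. The same argument shows that $1$ and $2$ are the only exponents of $y_0$ with positive real part, and that both are simple.

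This also accounts for the exponent found by Rozali and Way. Their solutions are $\tanh\varphi=Ae^{-\rho}\sin t$, so changing the amplitude $A$ translates $\rho$. The divergence lies at $\rho=\ln A$, that is at $r\propto(A-1)^{1/2}$ near threshold. Their family and the growing mode of the critical solution are generated by the same symmetry.

\subsection{Higher Orders}\label{sec:conv}

Let $y_0$ be any real holomorphic echoing solution at $\epsilon=0$ whose exponent $0$ is simple. Written for profiles, \eqref{exact} is the zero set of a holomorphic map
\begin{equation}
(X^{k+1})^3\times\mathbb C^2\to(X^k)^3
\end{equation}
of the variables $(y,\omega,\epsilon)$. Its derivative with respect to $y$ is $L_0(0)$, which has index zero and kernel spanned by $\partial_\tau y_0$. Its derivative with respect to $\omega$ is $\omega^{-1}\partial_\tau y_0$. This vector lies outside the range of $L_0(0)$, since otherwise there would be a solution growing linearly in $\tau$.

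Fix the origin of $\tau$ by one real linear condition on $y$. The derivative with respect to $(y,\omega)$ is then invertible. The implicit function theorem gives a locally unique solution $(y,\omega)$, holomorphic in a disc $|\epsilon|<\epsilon_0$. By uniqueness it is real for real $\epsilon$, and it inherits the half-period symmetry of $y_0$. If the exponent $2$ is simple, it too continues holomorphically.

One nondegenerate solution at $D=\infty$ thus yields an exact echoing solution in every sufficiently large dimension. Under (A1)--(A3) local uniqueness identifies these with the critical solutions, so the series
\begin{equation}\label{series}
\Delta=\Delta_0+\Delta_1\epsilon+\dots\;,\qquad \frac1\gamma=2+c\,\epsilon+\dots
\end{equation}
converge to the exact values for large $D$. In particular, they receive no corrections of the form $e^{-1/\epsilon}$.

\section{Nonspherical Perturbations}

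We now assume (A1) and consider perturbations with fixed angular number $\ell$. By the half-period symmetry, $\varphi$ itself can be taken to have weight zero.

\subsection{Perturbation Equations}

Let $a,b,\dots$ be indices on the $(t,r)$ plane, with covariant derivative $\nabla_a$. Define $v_a=\nabla_a\ln r$, $\dv J=r^{-n}\nabla_a(r^nJ^a)$, $\Box=\dv\nabla$ and $\kappa=\ell(\ell+n-1)$. The background satisfies $\Box\ln r=(n-1)/r^2$, from which
\begin{equation}\label{boxl}
\Big(\Box-\frac\kappa{r^2}\Big)r^\ell h=r^\ell\,\Box_\ell h\;,\qquad \Box_\ell=\Box+\frac{2\epsilon\ell\,\partial_\rho-\epsilon^2\ell^2q}{a^2}\;.
\end{equation}
At $\epsilon=0$ we have $\Box_\ell h=\partial_\rho h-\ddot h$.

We use the standard decomposition into tensor, vector and scalar (polar) harmonics \cite{KIS}. The scalar field does not source the first two types. The tensor amplitude obeys the massless wave equation, and the vector master field obeys $r^n\nabla^a(r^{-n}\nabla_a\Omega)=(\ell-1)(\ell+n)\Omega/r^2$. Writing these two fields as $r^\ell T$ and $\Omega=r^{n+\ell}B$, we get
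\begin{equation}\label{TB}
\Box_\ell T=0\;,\qquad \Box_\ell B+a^{-2}qB=0\;.
\end{equation}
If $T$ or $B$ has weight $\Lambda$, the relative metric perturbation has exponent $\lambda=\Lambda-\ell$.

For polar modes with $\ell\geq2$ the Regge--Wheeler gauge is complete. With $Y$ a spherical harmonic, it reads
\begin{equation}\label{RWg}
\delta g=\big(2F\,g+H_{ab}\,\mathrm dx^a\mathrm dx^b\big)Y\;,\qquad\delta\varphi=\psi\,Y\;.
\end{equation}
Let $S$ be the variation of the $D$-dimensional connection due to $H_{ab}Y$ alone. In terms of $D$-dimensional derivatives,
\begin{equation}\label{dR}
\delta R_{\mu\nu}=\nabla_\sigma S^\sigma{}_{\mu\nu}-g_{\mu\nu}\nabla^2(FY)-\tfrac12\nabla_\mu\nabla_\nu\big[(H^a{}_a+2nF)Y\big]\;.
\end{equation}
The tracefree angular part of the field equations gives
\begin{equation}\label{trace}
H^a{}_a=-2nF\;.
\end{equation}
The scalar equation, the angular trace and the mixed components become
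\begin{subequations}\label{polar}
\begin{align}
(\Box-\kappa/r^2)\psi&=\dv(H\cdot\nabla\varphi)\;,\label{pa}\\
(\Box-\kappa/r^2)F&=\dv(H\cdot v)\;,\label{pb}\\
\nabla^bH_{ab}+(n-2)v^bH_{ab}&=2\psi\nabla_a\varphi\;.\label{pc}
\end{align}
\end{subequations}
The remaining components are $G_{ab}=0$, where
\begin{equation}\label{G}
G_{ab}=r^{-n}\nabla^c\Big[r^n\Big(\nabla_{(a}H_{b)c}-\tfrac12\nabla_cH_{ab}\Big)\Big]+\frac{\kappa H_{ab}}{2r^2}-g_{ab}\dv(H\cdot v)-2\nabla_{(a}\varphi\nabla_{b)}\psi\;.
\end{equation}
Whenever \eqref{pa} and \eqref{pc} hold, the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla^b(r^nG_{ab})=0\;,\qquad G^a{}_a=n\big[(\Box-\kappa/r^2)F-\dv(H\cdot v)\big]\;.
\end{equation}
These identities are polynomial in $n$ and $\kappa$. We may therefore also use the system \eqref{trace}--\eqref{bianchi} at $\ell=0$ and $\ell=1$, where its solutions are still solutions of the linearised Einstein equations.

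To take the limit, we use the orthonormal frame of \eqref{metric}, labelled $0,1$, and set
\begin{equation}\label{scale}
\psi=r^\ell\chi\;,\qquad H_{00}=r^\ell U\;,\qquad H_{01}=\epsilon r^{\ell+1}V\;,\qquad H_{11}=\epsilon^2r^{\ell+2}W\;.
\end{equation}
Then $F=\frac\epsilon2r^\ell(U-2\epsilon\rho W)$. The perturbation is regular at the centre when $(\chi,U,V,W)$ are holomorphic in $\rho$. If their weights are $(\Lambda,\Lambda,\Lambda+1,\Lambda+2)$, the exponent is again $\lambda=\Lambda-\ell$.

With a prime for $a^{-1}\partial_r=\epsilon ra^{-1}\partial_\rho$, the background enters through
\begin{equation}\label{frame}
\dot\varphi=\frac\Pi a\;,\quad \varphi'=\frac{\epsilon r\Phi}a\;,\quad v_1=\frac1{ar}\;,\quad \beta_0\equiv\frac{\dot a}a=\frac{2\epsilon\rho\,\Pi\Phi}{a}\;,\quad \beta_1\equiv\frac{(af)'}{af}=\epsilon r\big(q+O(\epsilon)\big)\;,
\end{equation}
and the divergence of a symmetric tensor is
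\begin{equation}\label{divH}
\begin{aligned}
\nabla^bH_{0b}&=-\dot H_{00}+H_{01}'+2\beta_1H_{01}-\beta_0(H_{00}+H_{11})\;,\\
\nabla^bH_{1b}&=-\dot H_{01}+H_{11}'+\beta_1(H_{00}+H_{11})-2\beta_0H_{01}\;.
\end{aligned}
\end{equation}
By \eqref{pc}, for any function $h$,
\begin{equation}
\dv(H\cdot\nabla h)=H^{ab}(\nabla_a\nabla_bh+2v_a\nabla_bh)+2\psi\,\nabla\varphi\cdot\nabla h\;,
\end{equation}
which contains no derivatives of the perturbation. Taking $h=\varphi$ and $h=\ln r$, we find that \eqref{polar} becomes
\begin{subequations}\label{scaled}
\begin{align}
\Box_\ell\,\chi&=\Phi U-2\Pi^2\chi+\epsilon M_1\;,\label{sa}\\
\Box_\ell(U-2\epsilon\rho W)&=4\Phi\chi-2\Pi^2U+\epsilon M_2\;,\label{sb}\\
\dot U=V-2\Pi\chi+O(\epsilon)\;,&\qquad \dot V=W+\Pi^2U-2\Phi\chi+O(\epsilon)\;.\label{sc}
\end{align}
\end{subequations}
Here $M_1$ and $M_2$ are linear combinations of $\chi,U,V,W$. We need only that their coefficients are regular at $\epsilon=0$ and independent of $\ell$.

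\subsection{The Spectrum at Infinite $D$}\label{sec:inf}

At $\epsilon=0$, equations \eqref{sc} determine $V$ and $W$. The other two decouple in the variables $Z_\pm=U\pm2\chi$:
\begin{equation}\label{Z}
\partial_\rho Z_\pm=\ddot Z_\pm+2K_\pm Z_\pm\;,\qquad K_\pm=\pm\Phi-\Pi^2\;.
\end{equation}
From \eqref{ids} one finds $\partial_\rho K_\pm=\ddot K_\pm+2K_\pm^2$. Each potential is therefore a solution of its own equation, with weight $2$. This gives two explicit modes with $\lambda=2-\ell$,
\begin{equation}\label{two}
(\chi,U)_{\rm even}=\big(\tfrac12\Phi,\,-\Pi^2\big)\;,\qquad(\chi,U)_{\rm odd}=\big(-\tfrac12\Pi^2,\,\Phi\big)\;.
\end{equation}
Even and odd refer to the behaviour of the profiles under the half-period shift combined with $\varphi\to-\varphi$. This operation exchanges $Z_+$ and $Z_-$. Each parity sector is thus equivalent to the $Z_+$ equation alone, and both modes have $Z_+=K_+$.

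We can bound the rest of the spectrum by mapping it into the spherical one. Let $Z$ solve the $Z_+$ equation with $\re\Lambda>1$. Define $\eta$, of weight $\Lambda-1$, by
\begin{equation}
\partial_\rho\eta-\Pi^2\eta=\dot Z+2\Pi Z\;,\qquad \dot\eta=Z\ \text{ at }\rho=0\;,
\end{equation}
and set
\begin{equation}
\delta\varphi=Z+\Pi\eta\;,\qquad\delta\ln f=\dot\eta-Z\;.
\end{equation}
Then $\delta\Pi=\dot Z+\Pi Z+\Phi\eta$, and the linearisation of each equation in \eqref{limit} reduces to \eqref{Z}. So we have a spherical mode with exponent $\Lambda$, in the gauge of section 2. If it vanishes, then $(e^\varphi\eta)^{\boldsymbol\cdot}=0$, and \eqref{inj} gives $\eta=Z=0$. The map is therefore injective, also on profiles polynomial in $\tau$.

Under (A2) it follows that the only weight with $\re\Lambda>1$ allowed by the $Z_+$ equation is $\Lambda=2$, and that it is simple.

The other two sectors map into this one. At $\epsilon=0$, equations \eqref{TB} read $\partial_\rho T=\ddot T$ and $\partial_\rho B=\ddot B-\Pi^2B$. By \eqref{ids}, the maps
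\begin{equation}
T\mapsto B=\dot T\;,\qquad B\mapsto Z_+=\dot B-\Pi B=e^{\varphi}(e^{-\varphi}B)^{\boldsymbol\cdot}
\end{equation}
take solutions to solutions. Each raises the weight by one, and is injective on weights with positive real part. Hence at $D=\infty$, for $\ell\geq2$,
\begin{equation}
\re\lambda\le2-\ell\ \ \text{(polar)}\;,\qquad\re\lambda\le1-\ell\ \ \text{(vector)}\;,\qquad\re\lambda\le-\ell\ \ \text{(tensor)}\;.
\end{equation}
The bounds are attained by \eqref{two}, by $B=\Pi$ and by $T=\varphi$. The only modes that do not decay are \eqref{two} with $\ell=2$.

\subsection{Continuation to Finite $D$}\label{sec:fin}

The system \eqref{scaled} is not a regular perturbation, because $\epsilon\rho\ddot W$ amounts to four time derivatives of $U$. We therefore trade \eqref{pb} for a combination of the equations $G_{ab}=0$. Define
\begin{equation}
C_0=\frac{G_{00}}{r^\ell}\;,\qquad E=\frac{G_{11}}{\epsilon r^\ell}\;,\qquad C_2=\frac{E-E|_{\rho=0}}{2\rho}\;.
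\end{equation}
Insert \eqref{scale} and \eqref{frame} into \eqref{G}. The terms of order $r^{\ell-2}$ in $G_{00}$ cancel as in \eqref{boxl}, and $C_0$ and $E$ are second order expressions with coefficients regular in $\epsilon$ and $\rho$. At $\epsilon=0$,
\begin{align}
2C_0&=-\ddot U+2\dot V-\partial_\rho U-2\Pi^2U-4\Pi\dot\chi\;,\\
E&=\ell\,\big(W-\dot V+\Pi^2U-2\Phi\chi\big)+\rho\,\big(\dot W-2\partial_\rho V+2\Pi\Phi U-2\Pi^2V\big)^{\boldsymbol\cdot}\nonumber\\
&\quad+\rho\,\big(\partial_\rho W+2\Pi^2\partial_\rho U-2\Pi\Phi V-4\Phi\,\partial_\rho\chi\big)\;.
\end{align}
Consider the system formed by \eqref{sa}, \eqref{sc} and
\begin{equation}\label{new}
C_2+qC_0=0\;.
\end{equation}
On profiles it defines an operator
\begin{equation}
P_\epsilon(\Lambda):(X^{k+2})^4\to X^k\times(X^{k+1})^2\times X^k\;,
\end{equation}
which tends to $P_0(\Lambda)$ in norm. The highest order part of $P_0$ is triangular, with diagonal entries $\ddot\chi$, $\dot U$, $\dot V$, $\ddot W$. So $P_0$ is Fredholm of index zero.

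At $\epsilon=0$, using \eqref{sa}, \eqref{sc} and \eqref{ids}, we compute in turn
\begin{equation}
\begin{aligned}
2C_0&=W-\partial_\rho U-\Pi^2U-2\Pi\dot\chi\;,\\
2\dot C_0&=\dot W-\partial_\rho V-2\Pi^2V+2\chi\,\partial_\rho\Pi-2\Phi\dot\chi\;,\\
\ddot C_0&=C_2+qC_0\;.
\end{aligned}
\end{equation}
For $\re\Lambda>0$, \eqref{inj} shows that \eqref{new} is equivalent to $C_0=0$, which is \eqref{sb}. Thus $P_0$ has the same solutions and multiplicities as \eqref{Z}. Inverting the two time derivatives in \eqref{Z}, as we did for \eqref{large}, gives $\|Z_\pm\|_0\le C\|Z_\pm\|_0/\Lambda$ for large real $\Lambda$, so $P_0$ is invertible there. By the theorem quoted in section \ref{sec:regular}, $P_\epsilon$ has a null vector of each parity with $\Lambda\to2$.

It remains to show that these null vectors solve all the Einstein equations. They satisfy \eqref{bianchi}. In $\nabla^b(r^nG_{ab})=0$, the $r^{\ell-1}$ term of $G_{01}$ and the $r^\ell$ term of $G_{11}$ appear at lowest order with the nonzero coefficients $n+\ell-1$ and $n+\ell$. Both terms therefore vanish, so that $G_{01}=\epsilon r^{\ell+1}C_1$ with $C_1$ holomorphic, and $G_{11}=\epsilon^2r^{\ell+2}C_2$. By \eqref{divH} and \eqref{new}, the conservation law now reads
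\begin{equation}
\dot C_0=C_1+O(\epsilon)\;,\qquad\dot C_1=O(\epsilon)\;,
\end{equation}
where $O(\epsilon)$ stands for $\epsilon$ times first order operators acting on $(C_0,C_1)$. For $\Lambda$ near $2$ this is a small perturbation of an invertible system. Hence $C_0=C_1=C_2=0$, and \eqref{pb} follows from the trace identity in \eqref{bianchi}.

Both modes \eqref{two} therefore continue to regular modes at large finite $D$, with $\lambda\to2-\ell$.

\subsection{The First Correction}

Now assume (A1)--(A3). The background is holomorphic in $\epsilon$, and $\Lambda=2$ is simple in each parity sector. For each $\ell\ge0$ we can then expand
\begin{equation}
\Lambda=2+\epsilon\Lambda_1+O(\epsilon^2)\;,\qquad Z_+=K_++\epsilon Z_1+O(\epsilon^2)\;.
\end{equation}
Let $J(\Lambda)$ be the operator $Z\mapsto\partial_\rho Z-\ddot Z-2K_+Z$ on profiles of weight $\Lambda$. In \eqref{sa} and \eqref{sb}, $\ell$ appears only through \eqref{boxl}. At first order they give
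\begin{equation}\label{first}
J(2)Z_1+\Lambda_1\,\partial_\Lambda J(2)K_++2\ell\,\partial_\xi K_++N=0\;,
\end{equation}
where $N$ depends on the parity but not on $\ell$. By simplicity, $J(2)$ has a one-dimensional cokernel, on which $\partial_\Lambda J(2)K_+$ has nonzero projection. So $\Lambda_1$ is an affine function of $\ell$, with the same slope for both parities. We fix it in the even sector from two values of $\ell$.

For $\ell=0$, the solution of section \ref{sec:fin} is a spherical perturbation. It is brought to the gauge \eqref{metric} by the vector field with
\begin{equation}
\eta^r=-rF\;,\qquad \partial_r\eta^t=\frac{a^2\partial_t\eta^r+H_{tr}}{a^2f^2}\;,\qquad\partial_t\eta^t=\tfrac12\delta g_{tt}\ \text{ at }r=0\;.
\end{equation}
This is regular as $\epsilon\to0$. The even mode has $V=\dot U/2$ in the limit, so $\eta^t\to-\theta/2$, and the result tends to half of \eqref{mode}. It is therefore the growing mode, and $\Lambda_1=c$ in the notation of \eqref{series}.

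For $\ell=1$, consider the diffeomorphism generated by $\zeta\nabla(rY)-rY\nabla\zeta$, with $\zeta$ a function of $t$ and $r$. It has the form \eqref{RWg}, with
\begin{equation}
\begin{gathered}
\psi=r(\zeta v-\nabla\zeta)\cdot\nabla\varphi\;,\qquad F=r\big[\zeta(v^2-r^{-2})-v\cdot\nabla\zeta\big]\;,\\
H_{ab}+2Fg_{ab}=2\zeta\nabla_a\nabla_br-2r\nabla_a\nabla_b\zeta\;.
\end{gathered}
\end{equation}
Taking the trace gives $H^a{}_a+2nF=-2r\,\Box_{-1}\zeta$. Since $\Box\varphi^2=-2\Pi^2+O(\epsilon)$, the choice
\begin{equation}
\zeta=1-\tfrac12\epsilon^2\varphi^2
\end{equation}
makes $\Box_{-1}\zeta=O(\epsilon^3)$. After division by $2\epsilon$, this perturbation has
\begin{equation}
(\chi,U,V,W)=\big(\tfrac12\Phi,\,-\Pi^2,\,-\Pi\Phi,\,-\Pi\,\partial_\rho\Pi\big)+O(\epsilon)\;,
\end{equation}
which is the even mode, and its weight is exactly $\Lambda=2$. It solves the linearised field equations exactly, and violates \eqref{trace} by $r\epsilon^2$ times a regular function. By \eqref{dR}, this changes \eqref{scaled} only at order $\epsilon^2$. So \eqref{first} has a solution with $\Lambda_1=0$ at $\ell=1$.

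The two values give $\Lambda_1=(1-\ell)c$, which is \eqref{main2}. For the even quadrupole,
\begin{equation}\label{quad}
\lambda_2=2-\frac1\gamma+O(D^{-2})\;.
\end{equation}
This mode decays at large $D$ if $c>0$, that is if $\gamma$ approaches $1/2$ from below at order $1/D$. The values in \cite{EEGJ,SO,Bland} all lie below $1/2$. The odd exponents differ from \eqref{main2} by $\tilde c\,\epsilon+O(\epsilon^2)$, with a single constant $\tilde c$ that is independent of $\ell$.

\section{Conclusions and Outlook}

At infinite $D$, the instability of an echoing scalar field is a translation of $r^2$. Since $r^2$ has length dimension two, the scaling exponent is $1/2$, whatever the detailed form of the solution. In a space of holomorphic profiles the limit is a regular perturbation, and under (A1) and (A2) this gives $\gamma\to1/2$ for the critical solution. With (A3) the $1/D$ expansion converges. The spherical spectrum also controls the nonspherical one, leaving two marginal quadrupoles at $D=\infty$. The exponent of one of them is tied to $\gamma$ by \eqref{quad}, which could be tested on the backgrounds of \cite{EEG2}.

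The main gap is that we have not solved the eigenvalue problem for $b$ and $\Delta_0$, so (A1) remains an assumption. There is a heuristic check in its favour. Order by order in $1/D$ the function $b$ is arbitrary. If the solution is holomorphic in $\rho$, however, one expects its singularities in complex time to have the local form \eqref{frw}, so that $b$ has poles with residue $\pm1$. The numerical profile was fitted in \cite{EEG2} by
\begin{equation}
b=A_*\re\frac{e^{i\omega\tau}}{1+q_*e^{i(2\omega\tau+\delta)}}\;,\qquad A_*\approx3.8455\;,\quad q_*\approx0.0551\;,\quad\delta\approx0.0985\;,
\end{equation}
with $\omega\approx3.822$. The residues of this function are $\pm A_*e^{\pm i\delta/2}/(4\omega\sqrt{q_*})$, which have modulus $1.07$ and are nearly real. Nothing in the fit imposed this value. A computer-assisted construction of one nondegenerate solution of \eqref{limit}, along the lines of \cite{RT}, would by section \ref{sec:conv} give echoing solutions in all large dimensions at once.

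We have also not determined the constants $c$ and $\tilde c$, which require the background and one adjoint mode. The odd quadrupole has exponent $(\tilde c-c)\epsilon$ at leading order. If $\tilde c>c$, the Choptuik solution has a slow nonspherical instability in high dimensions, in contrast with the linear results in $D=4$. Our finite $D$ statements hold at fixed $\ell$, and the range $\ell\sim D$ needs a separate treatment.

Finally, the translation symmetry does not rely on the details of the scalar field. It seems likely that the exponent $2$ found for the perfect fluid in \cite{CP2} has the same origin, and that the fluid has a marginal quadrupole as well.

\end{document}
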